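\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}
\def\g{\sqrt{-g}\,}
\def\p{\partial}

\title{What the Einstein-Hilbert action remembers: Static limit of dynamically upgraded black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Einstein-Hilbert (EH) action behaves singularly when the constants in a black hole metric are made time dependent and the time-dependence is afterwards removed. For spherically symmetric metrics, the Ricci scalar is known to diverge near the horizon in this limit. We compute the limit exactly. If the horizon radius grows, the event horizon lies slightly outside the surface where the lapse vanishes. We prove that, outside the event horizon, the Lagrangian converges to the stationary Lagrangian plus a delta function on the horizon. For steady growth the action exceeds its stationary value by $(\nu-1)TS$ per unit time. Here $T$ and $S$ are the temperature and the entropy, and $\nu$ is an explicit number fixed by the coordinates in which the parameters are promoted. For other growth profiles this changes by an explicit total time-derivative. The result needs no spherical symmetry, holds in higher dimensions and extends to Lanczos-Lovelock gravity. For Schwarzschild and Kerr-Newman black holes in their usual coordinates $\nu=2$, so the excess is exactly $TS$. The effect originates in a thin layer whose rescaled geometry has surface gravity $\nu$ times the stationary value.
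\end{abstract}

\section{Introduction}

The Einstein-Hilbert (EH) action carries more information than the field equations that follow from it. It contains second derivatives of the metric, and so its variation requires a boundary term \cite{York,GH}. It also splits into a bulk part and a surface part, and the surface part yields the entropy when evaluated on a horizon \cite{PadRep}. Horizons can even make the action discontinuous. Padmanabhan \cite{PadTop} wrote the Rindler metric as a limit of static metrics without horizons, and found that the curvature concentrates into a delta function which leaves a finite action behind.

Bhattacharya \cite{KB} introduced a time-dependent probe of the same kind, called dynamic upgradation. One replaces the constant parameters of a metric by functions of time, and then removes the time-dependence by sending a small parameter $\epsilon$ to zero. For static and spherically symmetric metrics he found that the upgradation changes only the surface part of the Lagrangian. He also found that the Ricci scalar does not return to its static value. It diverges near the horizon, with an infinite discontinuity which he distinguished from the delta function of \cite{PadTop}. The divergence appears in Schwarzschild and isotropic coordinates but not in Painlev\'e coordinates. Its cause and its meaning were left open.

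Related work deals with the singularity at a fixed rate of change. Lindesay \cite{Lindesay} had noticed that $M\to M(t)$ makes $r=2M(t)$ singular in Schwarzschild time but not in Painlev\'e time. In the latter case he also noted that the event horizon is displaced from $r=2M(t)$. Conditions for a time-dependent spherical horizon to have finite curvature are studied in \cite{MT,FR,NOSS}. To our knowledge, the limit $\epsilon\to0$ of the action has not been obtained, even for the Schwarzschild metric.

In this paper we obtain that limit. The singular surface of a growing black hole is hidden behind an event horizon, and the action outside this horizon is finite. For steady growth during a time $\Delta t$ we prove
\begin{align}
\lim_{\epsilon\to0}A=\bar A+(\nu-1)\,TS\,\Delta t~,\qquad \nu=\frac{1}{p(1+\sigma)}~. \label{INTRO}
\end{align}
Here $\bar A$ is the stationary action, $p$ is the power of $r-r_h$ with which the lapse vanishes, and $\sigma$ is the tilt of the time slices at the horizon. The growth rate drops out. The full statement, Eq.~\eqref{MAIN}, is local and allows non-steady growth. It covers rotating and distorted horizons, higher dimensions and Lanczos-Lovelock Lagrangians. As in \cite{KB}, the analysis is off-shell.

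Section \ref{BG} describes the actions and the metrics. Section \ref{UP} treats the Schwarzschild case exactly and then finds the near-horizon curvature in general. In section \ref{REM} we locate the event horizon and take the limit. Section \ref{COORD} compares different coordinates, and section \ref{CON} concludes. We use $G=1$ and the signature $(-,+,\dots,+)$.

\section{Mathematical background: Actions and stationary horizons}\label{BG}

\subsection{The action}

In $D\geq3$ dimensions we consider the Lanczos-Lovelock action \cite{Lovelock}
\begin{align}
A=\frac{1}{16\pi}\int\g L\,d^Dx~,\quad L=\sum_m\ell_mL_m~,\quad
L_m=\frac{1}{2^m}\,\delta^{I_1J_1\dots I_mJ_m}_{K_1N_1\dots K_mN_m}\prod_{n=1}^mR^{K_nN_n}{}_{I_nJ_n}~, \label{LL}
\end{align}
with constant $\ell_m$. Since $L_0=1$ and $L_1=R$, the EH action is the case $L=L_1$. No boundary term is added. A stationary horizon with cross-section $(\Sigma,\gamma_0)$ has the entropy \cite{JM}
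\begin{align}
S=\int_\Sigma\mathfrak s\,\sqrt{\gamma_0}\,d^{D-2}y~,\qquad \mathfrak s=\frac14\sum_{m\geq1}m\,\ell_m\,L_{m-1}[\gamma_0]~. \label{ENT}
\end{align}
For the EH action $\mathfrak s=1/4$. We shall also use the ADM decomposition \cite{ADM}, in which $\g R$ is the sum of a total derivative and $\g L_{ADM}$, where
\begin{align}
L_{ADM}={}^{(3)}R+K_{ab}K^{ab}-K^2~. \label{LADM}
\end{align}
Here ${}^{(3)}R$ denotes the curvature scalar of the time slices, whatever their dimension.

\subsection{The metrics}

Let $\Sigma$ be a compact manifold without boundary, with coordinates $y^A$. Let $\lambda$ denote the parameters of the metric, which range over a small compact neighbourhood of $\lambda_0$. The stationary horizon is at $r=r_h(\lambda)$, and we put
\begin{align}
x=r-r_h(\lambda)~,\qquad z=x^p~,\qquad p>0~.
\end{align}
On a collar $0<x\leq x_0$ we take
\begin{align}
d\bar s^2&=-z^2e^{2\psi}\Big(dt-\alpha_+\frac{dr}{x}\Big)\Big(dt+\alpha_-\frac{dr}{x}\Big)+\gamma_{AB}\,Dy^ADy^B~,\nonumber\\
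Dy^A&=dy^A+z^2\Big(\omega_0^A\,dt+\omega_1^A\,\frac{dr}{x}\Big)~. \label{MET}
\end{align}
We assume the following.
\begin{itemize}
\item[(M1)] $r_h$ is smooth in $\lambda$. The functions $\psi,\alpha_\pm$, the Riemannian metric $\gamma_{AB}$ and the vector fields $\omega_0,\omega_1$ are smooth in $(z,y,\lambda)$ up to $z=0$, where $\p_z\gamma_{AB}=0$.
\item[(M2)] $\alpha_+>0$ and $\alpha_-\geq0$ up to $z=0$, and both are independent of $y$ at $z=0$.
\end{itemize}
Let $\psi_0$ and $\gamma_0$ be the values of $\psi$ and $\gamma$ at $z=0$, $\lambda=\lambda_0$. We write the corresponding values of $\alpha_\pm$ as
\begin{align}
\alpha_\pm^0=\frac{p(1\pm\sigma)}{\kappa}~,\qquad \kappa>0~,\quad -1<\sigma\leq1~, \label{ALPHA}
\end{align}
and define
\begin{align}
k=\frac{1}{\alpha_+^0}=\nu\kappa~,\qquad \nu=\frac{1}{p(1+\sigma)}~,\qquad T=\frac{\kappa}{2\pi}~.
\end{align}
The constant $\kappa$ is the surface gravity of $\p_t$. The value $\sigma=0$ describes Schwarzschild-like time, and $\sigma=1$ describes slices which cross the future horizon. No symmetry of $\Sigma$ is assumed. Section \ref{COORD} brings the standard black holes, including Kerr-Newman, to this form. A bar will always refer to the stationary metric with $\lambda=\lambda_0$.

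\section{Promoting the parameters: A layer near the horizon}\label{UP}

\subsection{The Schwarzschild metric}\label{EX}

We begin with an example in which everything is explicit. Take
\begin{align}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2~,\qquad f=1-\frac{r_h(t)}{r}~,\qquad r_h(t)=2M+\epsilon t~.
\end{align}
Its Ricci scalar is \cite{KB}
\begin{align}
R=\p_t^2\Big(\frac1f\Big)=\frac{2\epsilon^2r}{(r-r_h)^3}~,
\end{align}
which is not integrable down to $r=r_h$. However, $r=r_h$ is no longer the horizon. No signal moves outward faster than the radial rays $\dot r=f$, and along these the ratio $\varsigma=r/r_h$ obeys
\begin{align}
r_h\,\dot\varsigma=1-\frac1\varsigma-\epsilon\varsigma~.
\end{align}
The right side vanishes at $\varsigma_H=1+\epsilon+\mathcal O(\epsilon^2)$ and at a second point near $1/\epsilon$. It is negative below $\varsigma_H$ and positive between the two zeros. Rays with $\varsigma<\varsigma_H$ therefore end on the singularity, while rays with $\varsigma>\varsigma_H$ reach arbitrarily large $r$. The event horizon is at $r_H=\varsigma_Hr_h$.

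The action per unit time between $r_H$ and any fixed $r_0>2M$ is
\begin{align}
\frac{1}{16\pi}\int_{r_H}^{r_0}4\pi r^2R\,dr=\frac{\epsilon^2r_h^3}{4(r_H-r_h)^2}+\mathcal O(\epsilon)\ \longrightarrow\ \frac M2=TS~. \label{SCH}
\end{align}
The static action is zero, so a finite amount $TS$ survives the limit. Equivalently, the Ricci scalar of the exterior tends to $2\kappa\,\delta(r-2M)$.

\subsection{The general upgradation}

We now replace $\lambda$ by $\lambda(\epsilon,t)$ in \eqref{MET}, at fixed $(t,r,y)$. The upgraded spacetime is the region $0<x\leq x_0$, $|t|\leq\epsilon^{-1/2}$. Let $v=dr_h/dt$, and fix an interval $[t_1,t_2]$. We assume the following.
\begin{itemize}
\item[(P1)] $\lambda(\epsilon,0)=\lambda_0+\mathcal O(\epsilon)$, and $|\dot\lambda|+|\ddot\lambda|\leq C\epsilon$ for $|t|\leq\epsilon^{-1/2}$.
\item[(P2)] $v/\epsilon$ converges to a function $w(t)$ in $C^1$ on bounded intervals, and $w>0$ on $[t_1,t_2]$.
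\end{itemize}
We call the growth steady if $w$ is constant. An example is $M(t)=Me^{\epsilon t}$, used in \cite{KB}. The profiles $M+\epsilon m(t)$ are also included, provided $\dot m,\ddot m$ are bounded and $\dot m>0$ on $[t_1,t_2]$.

In the coordinates $(t,x,y)$ the one-form $dr/x$ becomes
\begin{align}
\eta=\frac{dx}{x}+V\,dt~,\qquad V=\frac vx~,\qquad\text{and we put}\quad W=\frac{\dot v}{x}~.
\end{align}
The coordinate speed of light near the horizon is of order $x$, so $V$ compares the speed of the horizon with that of light. It is of order one in a layer $x\sim\epsilon$, however small $\epsilon$ is. This is why the limit is not uniform.

\subsection{A two-dimensional model of the layer}

Keeping only $V$ and freezing all other coefficients gives the metric
\begin{align}
q=-\theta^+\theta^-~,\qquad\theta^\pm=z\,(dt\mp\alpha^0_\pm\eta)~. \label{MODEL}
\end{align}
Its connection $\Gamma$ and its curvature are determined by
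\begin{align}
d\theta^\pm=\pm\Gamma\wedge\theta^\pm~,\qquad\sqrt{-q}\,R_q\,dt\wedge dx=2\,d\Gamma~.
\end{align}
We have
\begin{align}
dz=pz(\eta-Vdt)~,\qquad d\eta=V\,dt\wedge\eta~,\qquad dV=(W+V^2)\,dt-V\eta~. \label{DIFF}
\end{align}
Hence $d\theta^\pm=-z\,[\,p\pm(1-p)\alpha_\pm^0V\,]\,dt\wedge\eta$. For $\Gamma=\Gamma_0dt+\Gamma_1\eta$ the structure equations become
\begin{align}
\alpha^0_\pm\Gamma_0\pm\Gamma_1=p\pm(1-p)\alpha^0_\pm V~.
\end{align}
By \eqref{ALPHA}, their solution is $\Gamma_0=\kappa+(1-p)\sigma V$ and $\Gamma_1=-p\sigma+cV$, with $c$ as below. Using \eqref{DIFF} once more, we obtain
\begin{align}
\rho\equiv\sqrt{-q}\,R_q&=\frac2x\Big[bV+c\,(2V^2+W)\Big]~,\label{RHO}\\
b&=(1-2p)\,\sigma~,\qquad c=\frac{p(1-p)(1-\sigma^2)}{\kappa}~.\nonumber
\end{align}
These constants satisfy an identity which we shall need:
\begin{align}
b+ck=(1-2p)\sigma+(1-p)(1-\sigma)=1-\frac1\nu~. \label{ID}
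\end{align}

\subsection{The full Lagrangian}\label{FULL}

We now show that $\rho$ is the only part of the Lagrangian that can concentrate. Fix $X_*>0$. For $t_1\leq t\leq t_2$ and $x\geq\epsilon X_*$ we claim that, uniformly in $\epsilon$,
\begin{align}
\frac{\g L}{16\pi}=\frac{\mathfrak s\sqrt{\gamma_0}}{4\pi}\,\rho+\mathcal O(x^{s-1})~. \label{EST}
\end{align}
For the EH action this holds for every $p>0$, with $s=\min(p,1)$. For a general Lanczos-Lovelock action it holds for $0<p<1$, with $s=\min(p,1-p)$.

In this region $V$ and $W$ are bounded and $\epsilon=\mathcal O(x)$. Introduce the vector fields
\begin{align}
Y_0=\p_t-Vx\p_x-z^2\omega_0^A\p_A~,\qquad Y_1=x\p_x-z^2\omega_1^A\p_A~.
\end{align}
They are dual to $(dt,\eta)$ and are annihilated by $Dy^A$. They satisfy
\begin{align}
Y_0z=-pVz~,\quad Y_1z=pz~,\quad Y_0V=W+V^2~,\quad Y_1V=-V~, \label{YV}
\end{align}
and $[Y_0,Y_1]=-VY_1+z^2(\cdots)^A\p_A$.

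Write $\mathcal O_1(h)$ for a function which is $\mathcal O(h)$ together with its first derivatives along $Y_0$, $Y_1$ and $\p_A$. For any smooth $F(z,y,\lambda)$, Eq.~\eqref{YV} and (P1) give
\begin{align}
F-F(0,y,\lambda_0)=\mathcal O_1(z+\epsilon)~,\qquad Y_0F,\ Y_1F=\mathcal O_1(z+\epsilon)~. \label{FREEZE}
\end{align}
If $\p_zF=0$ at $z=0$, the right sides improve to $\mathcal O_1(z^2+\epsilon)$.

We use the frame
\begin{align}
e_\pm=\frac{\alpha_\mp Y_0\mp Y_1}{z\,e^{\psi}(\alpha_++\alpha_-)}~,\qquad e_A~,
\end{align}
where $e_A$ is the orthonormal frame of $\gamma_{AB}$ given by the Gram-Schmidt procedure. Finitely many charts cover $\Sigma$. In this frame the metric has constant components. We call the indices $i,j\in\{+,-\}$ normal. The commutators have the form
\begin{align}
[e_+,e_-]&=z^{-1}C^ie_i+F^Ae_A~,\nonumber\\
[e_i,e_A]&=P_{iA}{}^je_j+z^{-1}E_{iA}{}^Be_B~,\qquad[e_A,e_B]=f_{AB}{}^Ce_C~.
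\end{align}
By \eqref{YV} and \eqref{FREEZE}, the coefficients behave as follows.
\begin{itemize}
\item $C^i$ differs by $\mathcal O_1(z+\epsilon)$ from the same coefficient for the metric $e^{2\psi_0}q$ at fixed $y$.
\item $F^A$, $P_{iA}{}^j$ and $f_{AB}{}^C$ are $\mathcal O_1(1)$, and $Y_0f,\,Y_1f=\mathcal O(z+\epsilon)$.
\item $E_{iA}{}^B=\mathcal O_1(z^2+\epsilon)$. Indeed, $E$ arises only from $z^2\omega$ and from $Y_0,Y_1$ acting on the components of $e_A$, which have vanishing $z$-derivative at $z=0$ by (M1).
\end{itemize}

Let $\Gamma_{(n)}$ and $R_{(n)}$ denote components of the connection and of the Riemann tensor with $n$ normal indices. By the Koszul formula, $\Gamma_{(n)}$ is a constant linear combination of commutator coefficients with $n$ normal indices. With $\zeta=z+\epsilon/z$, this gives
\begin{align}
\Gamma_{(3)}=\mathcal O_1(1/z)~,\quad\Gamma_{(2)}=\mathcal O_1(1)~,\quad\Gamma_{(1)}=\mathcal O_1(\zeta)~,\quad\Gamma_{(0)}=\mathcal O_1(1)~. \label{GAM}
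\end{align}

Each $R_{(n)}$ consists of frame derivatives of the connection and of products with one contracted index. A derivative $e_i$ costs a factor $1/z$, except that $e_i\Gamma_{(0)}=\mathcal O(1+\epsilon/z)$. Writing $(a,a')$ for a product $\Gamma_{(a)}\Gamma_{(a')}$, the possible terms and the resulting estimates are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}
$n$ & derivatives & products & $R_{(n)}$\\ \hline
4 & $e_i\Gamma_{(3)}$ & $(3,3),(2,2)$ & $\mathrm{Riem}[e^{2\psi_0}q]+\mathcal O\big((z+\epsilon)/z^2\big)$\\
3 & $e_i\Gamma_{(2)},\ e_A\Gamma_{(3)}$ & $(3,2),(2,1)$ & $\mathcal O(1/z)$\\
2 & $e_i\Gamma_{(1)},\ e_A\Gamma_{(2)}$ & $(3,1),(2,2),(2,0),(1,1)$ & $\mathcal O(\zeta/z)$\\
1 & $e_i\Gamma_{(0)},\ e_A\Gamma_{(1)}$ & $(2,1),(1,0)$ & $\mathcal O(1+\zeta)$\\
0 & $e_A\Gamma_{(0)}$ & $(1,1),(0,0)$ & $\mathrm{Riem}[\gamma]+\mathcal O(\zeta^2)$
\end{tabular}
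\end{center}
The Ricci scalar involves only $n=4,2,0$. Therefore
\begin{align}
z^2R=e^{-2\psi_0}z^2R_q+\mathcal O(z+\epsilon)~, \label{RR}
\end{align}
and $z^2R_q$ is bounded by \eqref{RHO}.

Now let $p<1$, so that $\zeta=\mathcal O(x^p+x^{1-p})$ is bounded. The generalized delta in \eqref{LL} allows each of the values $+$ and $-$ at most once above and once below. A monomial of $L_m$ thus has at most four normal indices in total. If all four lie in one factor, there are $m$ choices for that factor, and the other factors form $L_{m-1}[\gamma_0]+\mathcal O(\zeta)$. By the table, every other monomial is $\mathcal O(1/z)$ or $\mathcal O(\zeta^2/z^2)$. Hence
\begin{align}
z^2L_m=m\,e^{-2\psi_0}z^2R_q\,L_{m-1}[\gamma_0]+\mathcal O(\zeta)~. \label{RL}
\end{align}
Finally, the volume element is
\begin{align}
\g=\frac{z^2e^{2\psi}(\alpha_++\alpha_-)}{2x}\sqrt\gamma=e^{2\psi_0}\sqrt{-q}\,\sqrt{\gamma_0}\,\big[1+\mathcal O(z+\epsilon)\big]~.
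\end{align}
Multiplying it with \eqref{RR} or \eqref{RL} proves \eqref{EST}. The same argument with $\epsilon=0$ gives $\sqrt{-\bar g}\,\bar L=\mathcal O(x^{s-1})$, so the stationary action of the collar is finite.

\section{Removing the time-dependence: What is left behind?}\label{REM}

\subsection{Location of the event horizon}\label{HOR}

Let the exterior $\mathcal E_\epsilon$ be the set of events from which a future-directed timelike curve reaches $x=x_0$. Its inner boundary is the event horizon for observers at $x=x_0$. The limit below does not depend on $x_0$. Define
\begin{align}
\xi(t)=\sup_{t'\geq t}I(t,t')~,\qquad I(t,t')=\int_t^{t'}e^{-k(\tau-t)}\,w(\tau)\,d\tau~. \label{XI}
\end{align}
This is finite, since $w$ is bounded. Its dependence on the future is the familiar teleological behaviour of event horizons \cite{HH}. Because $w>0$ on $[t_1,t_2]$, on this interval we have $\xi(t)=I(t,t_2)+e^{-k(t_2-t)}\xi(t_2)$. Therefore
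\begin{align}
\xi>0~,\qquad\dot\xi=k\xi-w\qquad\text{on }[t_1,t_2]~. \label{ODE}
\end{align}

We claim that the horizon is at $x=\epsilon\,\xi(t)+o(\epsilon)$. More precisely, for every $\chi>0$ and all sufficiently small $\epsilon$,
\begin{align}
\{x\geq\epsilon(\xi+\chi)\}\ \subset\ \mathcal E_\epsilon\ \subset\ \{x>\epsilon(\xi-\chi)\}\qquad\text{for }t_1\leq t\leq t_2~. \label{SAND}
\end{align}

On a future-directed timelike curve, both $dt-\alpha_+\eta$ and $dt+\alpha_-\eta$ are positive. By (M2), $t$ then increases and
\begin{align}
\frac{dx}{dt}<\frac{x}{\alpha_+}-v~. \label{CONE}
\end{align}
Conversely, a curve with $Dy^A=0$ and $dx/dt=k'x-v$ is timelike wherever $0<k'<1/\alpha_+$.

Given $0<\delta<k/2$, there is $x_\delta>0$ such that $|1/\alpha_+-k|<\delta$ for $x\leq x_\delta$ and small $\epsilon$. For $k'=k\pm\delta$, the solution of $dx/dt=k'x-v$ starting at time $t_0$ is
\begin{align}
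x(t)=e^{k'(t-t_0)}\big[x(t_0)-\epsilon I_\epsilon(t_0,t)\big]~,\quad I_\epsilon(t_0,t)=\int_{t_0}^te^{-k'(\tau-t_0)}\,\frac{v(\tau)}{\epsilon}\,d\tau~. \label{SOL}
\end{align}
By (P1), (P2) and dominated convergence, $|I_\epsilon-I|\leq C\delta+o(1)$, uniformly for $t_0\in[t_1,t_2]$ and $t_0\leq t\leq\epsilon^{-1/2}$. We choose $\delta$, and then $\epsilon$, so small that this difference is less than $\chi/2$.

Suppose first that $x(t_0)\geq\epsilon(\xi(t_0)+\chi)$. While $x\leq x_\delta$, follow the timelike curve with $k'=k-\delta$. Eq.~\eqref{SOL} gives $x(t)\geq\frac12\epsilon\chi\,e^{k'(t-t_0)}$, so the curve reaches $x_\delta$ within a time $\mathcal O(\ln(1/\epsilon))$. For $x\geq x_\delta$, use instead a constant $k'$ with $0<k'<\inf(1/\alpha_+)$. Since $v=\mathcal O(\epsilon)$, the curve reaches $x_0$ within a further bounded time. This proves the first inclusion.

Suppose next that $x(t_0)\leq\epsilon(\xi(t_0)-\chi)$. The tail of the integral in \eqref{XI} is exponentially small. So there is $t_*$, independent of $t_0$ and $\epsilon$, such that $I(t_0,t')\geq\xi(t_0)-\chi/4$ for some $t'\leq t_*$. By \eqref{CONE}, any future-directed timelike curve stays below the solution \eqref{SOL} with $k'=k+\delta$ as long as $x\leq x_\delta$. That solution is $\mathcal O(\epsilon)$ up to time $t_*$ and is negative at $t'$. The curve therefore stays in $x\leq x_\delta$ and cannot be continued in $x>0$ up to time $t'$. This proves the second inclusion. No smoothness of the horizon was needed.

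\subsection{The limit of the action}

We can now state the main result.

\medskip
\noindent\textbf{Result.} \textit{Assume (M1), (M2), (P1) and (P2). Let $L$ be the EH Lagrangian with $p>0$, or any Lanczos-Lovelock Lagrangian with $0<p<1$. Let $\varphi(t,x,y)$ be continuous on $[t_1,t_2]\times[0,x_0]\times\Sigma$. Then, with all integrals restricted to $t_1\leq t\leq t_2$,}
\begin{align}
\lim_{\epsilon\to0}\int_{\mathcal E_\epsilon}\varphi\,\frac{\g L}{16\pi}\,d^Dx
=\int_{x>0}\varphi\,\frac{\sqrt{-\bar g}\,\bar L}{16\pi}\,d^Dx+\int dt\,\mathcal T(t)\int_\Sigma\varphi|_{x=0}\;\mathfrak s\sqrt{\gamma_0}\,d^{D-2}y~, \label{MAIN}
\end{align}
\textit{where}
\begin{align}
\mathcal T=(\nu-1)\,T-\frac{1}{2\pi}\frac{d}{dt}\Big[\Big(1-\frac1\nu\Big)\ln\xi+c\,\frac{\dot\xi}{\xi}\Big]~. \label{TT}
\end{align}
\textit{For steady growth $\xi=w/k$ is constant, and $\varphi=1$ gives Eq.~\eqref{INTRO}.}
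\medskip

To prove this, note that by \eqref{SAND} the exterior lies in $x\geq\epsilon X_*$ with $X_*=\frac12\min\xi$. We may therefore split the integrand as in \eqref{EST}.

Consider first the remainder in \eqref{EST}. At fixed $x>0$ the metric converges to the stationary one together with two derivatives in $(t,r,y)$. Also $\rho\to0$, and the point eventually belongs to $\mathcal E_\epsilon$. The remainder thus converges pointwise to $\sqrt{-\bar g}\,\bar L/16\pi$. It is bounded by the integrable function $Cx^{s-1}$, and dominated convergence gives the first term on the right of \eqref{MAIN}.

In the term containing $\rho$, put $x=\epsilon X$. By \eqref{RHO} and (P2),
\begin{align}
\rho\,dx\ \longrightarrow\ 2\Big[\frac{bw+c\dot w}{X^2}+\frac{2cw^2}{X^3}\Big]dX~,
\end{align}
and the integrand is bounded by $C/X^2$ for $X\geq X_*$. By \eqref{SAND}, the indicator function of $\mathcal E_\epsilon$ converges almost everywhere to that of $X>\xi(t)$. Also $\varphi(t,\epsilon X,y)\to\varphi(t,0,y)$. Dominated convergence gives the last term of \eqref{MAIN}, with
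\begin{align}
2\pi\mathcal T=b\,\frac w\xi+c\,\Big(\frac{w^2}{\xi^2}+\frac{\dot w}{\xi}\Big)~.
\end{align}
It remains to use the horizon equation \eqref{ODE}. With $u=w/\xi=k-\dot\xi/\xi$ we have $\dot w/\xi=\dot u+u(k-u)$. The terms quadratic in $u$ cancel, and \eqref{ID} gives
\begin{align}
2\pi\mathcal T=(b+ck)\,u+c\,\dot u=\Big(1-\frac1\nu\Big)\Big(k-\frac{\dot\xi}{\xi}\Big)-c\,\frac{d}{dt}\Big(\frac{\dot\xi}{\xi}\Big)~.
\end{align}
Since $(1-1/\nu)k=(\nu-1)\kappa$, this is \eqref{TT}, and the proof is complete.

The profile $w(t)$ enters the action only through the end points of the interval. If $w$ stays between two positive constants for all time, so does $\xi$, and the bracket in \eqref{TT} is bounded. The long-time average of the excess is then $(\nu-1)TS$ for every such profile.

A shrinking horizon is covered by reversing time, provided the reversed metric satisfies (M2). This replaces $\sigma$ by $-\sigma$ and the future horizon by the past horizon.

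\subsection{Bulk part versus surface part}

In \cite{KB} the bulk Lagrangian of a spherically symmetric metric was shown to be unchanged by the upgradation. We now show that, in the limit, the bulk action is unchanged without that symmetry. Take the EH action with $\alpha_+=\alpha_-$, which includes Boyer-Lindquist coordinates.

The slices have the unit normal $e_++e_-$, and $e_1=e_--e_+$ is their unit radial vector. Their metric is smooth and non-degenerate in $(z,y)$ up to $z=0$, so ${}^{(3)}R$ is bounded. The components $K_{11}$, $K_{1A}$ and $K_{AB}$ are of type $\Gamma_{(3)}$, $\Gamma_{(2)}$ and $\Gamma_{(1)}$ respectively. The square of the largest one cancels in \eqref{LADM}:
\begin{align}
K_{ab}K^{ab}-K^2=-2K_{11}K_{AA}+2K_{1A}K_{1A}+K_{AB}K_{AB}-(K_{AA})^2=\mathcal O(\zeta/z)~.
\end{align}
Hence $\g L_{ADM}=\mathcal O\big((z^2+\epsilon)/x\big)=\mathcal O(x^{2p-1}+1)$ on $\mathcal E_\epsilon$. By dominated convergence the bulk action tends to its stationary value. The delta function in \eqref{MAIN} belongs entirely to the surface part.

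\subsection{Origin of the factor $\nu$}

For steady growth, the metric on the $(t,x)$ plane at fixed $y$, multiplied by $\epsilon^{-2p}$, has a limit in the variable $X=x/\epsilon$. The limit is $e^{2\psi_0}q$, with $(x,v)$ replaced by $(X,w)$. It has the Killing vector $\p_t$, and
\begin{align}
q_{tt}=-X^{2p}\Big(1-\frac{\alpha_+^0w}{X}\Big)\Big(1+\frac{\alpha^0_-w}{X}\Big)~,\qquad\sqrt{-q}=\tfrac12(\alpha_+^0+\alpha_-^0)X^{2p-1}~.
\end{align}
At large $X$ this is the Rindler metric, and $\p_t$ is the boost with surface gravity $\kappa$. The Killing horizon, however, is at $X=w/k=\xi$, where the surface gravity is
\begin{align}
\frac{|\p_Xq_{tt}|}{2\sqrt{-q}}=\frac{1}{\alpha_+^0}=\nu\kappa~.
\end{align}
This holds for every $w>0$, while $w=0$ gives $\kappa$. The excess $(\nu-1)TS$ is thus the jump in $\kappa/2\pi$ multiplied by the entropy.

For the Schwarzschild metric the limit can be written in Kruskal form. With $U_\pm=\pm(X\pm w/2\kappa)\,e^{\pm2\kappa t}$,
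\begin{align}
-2\kappa X\,dt^2+\frac{(dX+w\,dt)^2}{2\kappa X}=-\frac{dU_+\,dU_-}{\sqrt{w^2-4\kappa^2U_+U_-}}~.
\end{align}
This is a two-dimensional black hole with a regular horizon at $U_-=0$ and a spacelike singularity at $U_+U_-=w^2/4\kappa^2$. At $w=0$ it is flat, but the inertial null coordinates are then $\pm\sqrt{|U_\pm|}$. The square root accounts for $\nu=2$.

Our weight has a Euclidean counterpart. At the tip of a cone of total angle $2\pi/\nu$, the integral of $\sqrt g\,R/16\pi$ is $(1-1/\nu)S$, and a corresponding formula holds for Lanczos-Lovelock actions \cite{FS}. Eq.~\eqref{INTRO} gives the same number for $\Delta t=2\pi/k$. In our setting there is no cone and no Euclidean continuation, and $\nu$ is selected by the causal structure.

\section{Dependence on the coordinates chosen for the upgradation}\label{COORD}

Upgradations carried out in different coordinates give different spacetimes \cite{KB}. By \eqref{MAIN}, the limiting action depends on this choice only through $p$, $\sigma$ and the profile $w$.

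Consider first $d\bar s^2=-f\,dt^2+dr^2/h+r^2d\Omega^2$, where $f$ and $h$ have a common simple zero at $r_h$. Here $z^2e^{2\psi}=f$ and $\alpha_\pm=x/\sqrt{fh}$. Thus $p=1/2$, $\sigma=0$ and $\nu=2$. The excess is $TS$, in agreement with \eqref{SCH}. This holds in every dimension and for every Lanczos-Lovelock action, with $S$ given by \eqref{ENT}.

The subextremal Kerr-Newman metric in Boyer-Lindquist coordinates is
\begin{align}
d\bar s^2=-\frac{\Delta\varrho^2}{\mathcal B}dt^2+\frac{\varrho^2}{\Delta}dr^2+\varrho^2d\theta^2+\frac{\mathcal B\sin^2\theta}{\varrho^2}(d\phi-\varpi\,dt)^2~,
\end{align}
where $\varrho^2=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$, and
\begin{align}
\mathcal B=(r^2+a^2)^2-\Delta a^2\sin^2\theta~,\qquad\varpi=\frac{a(r^2+a^2-\Delta)}{\mathcal B}~.
\end{align}
Promote $M$, $a$ and $Q$ in any way that obeys (P1) and (P2) with $r_h=r_+$. At $r=r_+$ the function $\varpi$ equals $\Omega(t)=a/(r_+^2+a^2)$. The change of coordinate $\phi\to\phi-\int\Omega\,dt$ replaces $\varpi$ by $\varpi-\Omega=\mathcal O(x)$. The metric is then an upgradation of \eqref{MET} with $p=1/2$ and $\alpha_\pm=\sqrt{\mathcal B}/(r-r_-)$. On the horizon $\alpha_\pm=(r_+^2+a^2)/(r_+-r_-)=1/2\kappa$, so again $\nu=2$. The stationary EH action vanishes, and for steady growth
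\begin{align}
\lim_{\epsilon\to0}A=TS\,\Delta t=\tfrac12\sqrt{M^2-a^2-Q^2}\;\Delta t~.
\end{align}

The other cases are read off in the same way. In isotropic coordinates the Schwarzschild lapse is $x/(x+M)$, where $x$ is the isotropic radius minus $M/2$, so $p=1$. In ingoing Painlev\'e coordinates $\alpha_\pm=x/(1\mp\sqrt{1-f})$, so $\sigma=1$. The following table collects the results for the EH action and steady growth.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
Coordinates & $p$ & $\sigma$ & Excess per unit time\\ \hline
Schwarzschild, Boyer-Lindquist & $1/2$ & $0$ & $TS$\\
Isotropic & $1$ & $0$ & $0$\\
Ingoing Painlev\'e or Eddington-Finkelstein & $1/2$ & $1$ & $0$\\
Time $t+\sigma r_*$, with $dr_*=dr/f$ & $1/2$ & $\sigma$ & $\frac{1-\sigma}{1+\sigma}\,TS$\\
Radius $2M+(r-2M)^{n/2}$ & $1/n$ & $0$ & $(n-1)\,TS$
\end{tabular}
\end{center}

We can also say exactly when the leading divergence of the curvature occurs. By \eqref{RHO} and \eqref{RR}, the function $\epsilon^{2p}R$ has a limit at fixed $X$. This limit vanishes identically if and only if $b=c=0$, that is,
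\begin{align}
(p,\sigma)=(1,0)\qquad\text{or}\qquad(p,\sigma)=(\tfrac12,1)~.
\end{align}
In these two cases $\mathcal T=0$ for every profile. In all other cases the curvature of the exterior grows like $\epsilon^{-2p}$. The divergence $R\sim1/\epsilon$ found in isotropic coordinates in \cite{KB} is weaker than $\epsilon^{-2p}=\epsilon^{-2}$. It looks like the divergence in Schwarzschild coordinates, but it leaves no trace in the action.

\section{Conclusions}\label{CON}

We have replaced the divergence found in \cite{KB} by an exact limit. In section \ref{UP} we traced the divergence to a layer of coordinate width $\epsilon$, in which the horizon moves at a speed comparable to that of light. We showed that a two-dimensional metric controls the Lagrangian in this layer, with or without spherical symmetry.

In section \ref{REM} we showed that the event horizon lies inside the layer and hides the non-integrable part of the curvature. What remains is a delta function whose weight is $(\nu-1)TS$, up to a total time-derivative. The action of the exterior is therefore discontinuous at $\epsilon=0$ by a finite thermodynamic amount, although the metric converges at every point with $x>0$. In section \ref{COORD} we evaluated this amount for the usual coordinate systems and found when the leading divergence is absent.

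The result has definite limits. It concerns non-degenerate horizons, and intervals on which the horizon radius is strictly monotonic at order $\epsilon$. Extremal horizons and turning points of $r_h(t)$ are not covered. Nor does it extend to arbitrary higher-curvature actions: in the example of section \ref{EX}, the exterior integral of $R^2$ diverges like $1/\epsilon$. Finally, the factor $\nu$ has been derived as a property of the classical geometry. Whether quantum fields on the upgraded spacetime radiate at the temperature $\nu T$ is a separate question, which we have not addressed.

\end{document}
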